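\documentclass[11pt]{article}

\title{Analysis of the Graph Minor Theorem on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\qed}{\hfill {\bf QED}}
\newcommand{\blankline}{\vspace{4 mm}}
\newcommand{\CA}{\Pi^1_1\mbox{-}{\bf CA}_0}
\newcommand{\ATR}{{\bf ATR}_0}
\newcommand{\RCA}{{\bf RCA}_0}
\newcommand{\U}{{\bf U}}
\newcommand{\T}{{\cal T}}
\newcommand{\D}{{\cal D}}
\newcommand{\Op}{{\cal A}}

\begin{document}
\maketitle

\noindent
{\small
{\bf Abstract.}
The graph minor theorem for the projective plane is shown to be equivalent to $\omega$-fold iterated $\Pi^1_1$ reflection over $\CA$. The lower bound holds for subcubic graphs on every surface other than the sphere. On none of these surfaces, therefore, does the theorem follow from $\CA$ together with the planar case or the Double Kruskal Theorem.
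}

\blankline

Carlson [\ref{rca}] proved that his Double Kruskal Theorem is equivalent to the uniform $\Pi^1_1$ reflection principle for $\CA$. Friedman's gap condition [\ref{rsi85}] and the graph minor theorem for graphs of bounded tree-width [\ref{rfrs}] have the same strength, as does the graph minor theorem for planar graphs (see [\ref{rfrs}], [\ref{rkr}]). Carlson's double trees and planar graphs are alike in one more respect. An object of great height, or of great tree-width, contains all small objects, so the first term of a bad sequence confines the others to a bounded class.

Robertson and Seymour [\ref{rgm8}] extended the planar theorem to all surfaces. One might expect the same strength once more. We show that it is greater, and determine it exactly for the projective plane.

Graphs are finite and simple. For a closed surface $\Sigma$, let $GM(\Sigma)$ say that the graphs which can be drawn in $\Sigma$ are well quasiordered (wqo) by the minor relation. Let $GM_3(\Sigma)$ be the restriction to graphs of maximum degree at most $3$. Let $\D_k$ be the class of graphs with $k$ distinct numbered {\bf roots} which can be drawn in a disc with the roots on the boundary. It is quasiordered by {\bf rooted minors}, in which the branch set of the $i$th root must contain the $i$th root.

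For a theory $\bf T$, let $RFN({\bf T})$ say that every $\Pi^1_1$ sentence provable in $\bf T$ is true. Put
$$\U_0=\CA, \qquad \U_{k+1}=\CA+RFN(\U_k).$$
By [\ref{rca}], $\U_1$ is $\CA$ plus the Double Kruskal Theorem.

\blankline

\noindent{\bf Main Theorem.} The following are equivalent over $\ATR$.
\begin{enumerate}
\item The graph minor theorem for the projective plane.
\item $\D_k$ is wqo for every $k$.
\item $RFN(\U_k)$ holds for every $k$.
\end{enumerate}
Moreover, $GM_3(\Sigma)$ implies these statements whenever $\Sigma$ is not the sphere.

\blankline

The reason is as follows. A large planar piece attached by $k-1$ edges cannot contain a part of the graph which is joined to the roots by $k$ disjoint paths. Such pieces therefore behave like labels on a tree with gap condition, and each further root allows one more round of labelling. One handle or crosscap holds any number of roots in place.

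Krombholz and Rathjen [\ref{rkr}] give upper bounds for theorems of the Graph Minors series. To my recollection, they also list $GM(\Sigma)$ among the equivalents of the planar case. Corollary \ref{cind} rules out such an equivalence. The present paper does not give a matching upper bound for surfaces other than the projective plane, and it does not determine the strength of the full graph minor theorem.

Several ingredients are borrowed. Coding gap labels by connectivity is an idea of Friedman, Robertson and Seymour [\ref{rfrs}]. Section \ref{sterms} follows Friedman's reduction of ordinal terms to trees [\ref{rsi85}]. Section \ref{srefl} is Buchholz's method of controlled derivations [\ref{rbu}] with a well-ordering of constants added; it is included because I know of no reference for the form needed. Section \ref{sroots} builds on [\ref{rgm4}] and [\ref{rth}].

The first three sections are elementary and can be carried out in $\RCA$. The others use $\ATR$; see [\ref{rsi09}] for these theories. As is customary, we take quoted theorems of finite graph theory, whose proofs are finitary, to be available in $\ATR$.

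\section{Iterated Gap Trees}

\begin{dfn}
A {\bf weighted tree} of order $n$ is a finite rooted tree in which every node has at most two children and every edge $e$ has a weight $w(e)\in\{0,\ldots,n\}$. A {\bf gap embedding} is an injection $h$ of nodes which sends the root to the root and satisfies the following conditions.
\begin{enumerate}
\item If $e$ leads from $x$ to its child $y$, then $h(y)$ is a descendant of $h(x)$, and all edges of the path $P_e$ from $h(x)$ to $h(y)$ have weight at least $w(e)$.
\item The paths $P_e$ are pairwise edge-disjoint.
\end{enumerate}
When the nodes are labelled in a quasiordering, we also require that the label of $x$ be at most the label of $h(x)$.
\end{dfn}

\begin{dfn}
$\T_0$ has a single element. $\T_{k+1}$ consists of the pairs $(n,T)$, where $T$ is a weighted tree of order $n$ labelled in $\T_k$. We put $(n,T)\leq(n',T')$ if either $n<n'$, or $n=n'$ and there is a gap embedding of $T$ into $T'$.
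\end{dfn}

\begin{lem}
\label{lcol}
To each labelled weighted tree $T$ of order $n$ whose nodes are coloured by $0,\ldots,m$ we can assign an uncoloured one $T^*$ of order $n+1$, so that a gap embedding of $T^*$ into $S^*$ yields a colour preserving gap embedding of $T$ into $S$.
\end{lem}
{\bf Proof.}
Replace a node $x$ of colour $c$ by a cluster consisting of a path $u_0,\ldots,u_{m+1}$ and an extra leaf attached to $u_c$. The edges of the cluster get weight $n+1$ and its nodes get the label of $x$. The edge into $x$ now enters $u_0$, and the edges out of $x$ leave from $u_{m+1}$.

A gap embedding maps each cluster into a cluster, because of the weights. All clusters have the same size, so it does this by an isomorphism of rooted trees, which preserves $c$. Now contract the clusters.
\qed

\section{Reducing Ordinal Terms to Trees}
\label{sterms}

Fix a linear ordering $A$ and $n\geq1$.

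\begin{dfn}
{\bf Atoms} and {\bf terms} are generated as follows.
\begin{enumerate}
\item Each $a\in A$ is an atom of level $0$, and $\Omega_i$ is an atom of level $i$ for $1\leq i\leq n+1$.
\item If $\alpha$ is a term and $1\leq i\leq n$, then $\vartheta_i\alpha$ is an atom of level $i$.
\item A term is a finite multiset of expressions $\varphi_x\alpha$, where $x$ is an atom and $\alpha$ is a term.
\end{enumerate}
We write $0$ for the empty term and $\oplus$ for union, and identify an expression with its singleton. $E_i(t)$ is the set of atoms of level $i$ which have an occurrence in $t$ that is not inside another atom of level at most $i$.
\end{dfn}

Atoms are compared first by level. Level $0$ is ordered as $A$, and $\Omega_i$ is the least atom of level $i$. We have $\vartheta_i\alpha<\vartheta_i\beta$ iff either
\begin{itemize}
\item $\alpha<\beta$ and all members of $E_i(\alpha)$ are below $\vartheta_i\beta$, or
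\item $\vartheta_i\alpha\leq x$ for some $x\in E_i(\beta)$.
\end{itemize}
We have $\varphi_x\alpha<\varphi_y\beta$ iff $x<y$ and $\alpha<\varphi_y\beta$, or $x=y$ and $\alpha<\beta$, or $x>y$ and $\varphi_x\alpha\leq\beta$. Terms are compared lexicographically after listing their members in decreasing order.

These are the usual clauses for $\vartheta$-functions and for the Veblen function without fixed points. The usual induction on length (cf.\ [\ref{rrw}], [\ref{rfr}]) shows that they define linear orderings with the following properties. The operations $\oplus$ and $\varphi$ are strictly increasing in both arguments, and $\alpha<\varphi_x\alpha$. The terms below $\varphi_x\alpha$ are closed under $\oplus$ and under $\varphi_y$ for $y<x$. Every member of $E_i(\alpha)$ is below $\vartheta_i\alpha$. We write $O_n(A)$ for the ordering of the terms.

Write each term in some way using $0$, binary $\oplus$ and $\varphi$, and take its syntax tree. The {\bf term nodes} are leaves $0$, nodes $\oplus$ with two term children, and nodes $\varphi$ with one atom child and one term child. The {\bf atom nodes} are leaves $a$ and $\Omega_i$, and nodes $\vartheta_i$ with one term child. An edge into a term node gets weight $n+2$, and an edge into an atom node of level $j$ gets weight $j$. Colour each node by its symbol, using one colour for all $a\in A$. Let $v(x)$ be the term or atom denoted by the node $x$.

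\begin{lem}
\label{lval}
Let $h$ be a colour preserving gap embedding between two such trees, with $v(x)\leq v(h(x))$ for all atom nodes $x$ of level $0$. Then $v(x)\leq v(h(x))$ for all nodes $x$.
\end{lem}
{\bf Proof.}
We use two observations.
\begin{itemize}
\item[(a)] Along a downward path of term nodes, $v$ does not increase.
\item[(b)] Let an atom node $u$ of level $j$ be a proper descendant of an atom node $u'$. If all atom nodes on the path from $u'$ to $u$ have level at least $j$, then $v(u)<v(u')$.
\end{itemize}
The first is clear, as is the second when $u'$ has level above $j$. If $v(u')=\vartheta_j\beta$, the next atom node of level $j$ on the path has its value in $E_j(\beta)$, hence below $v(u')$. Repeating this gives (b).

Argue by induction from the leaves, where the claim is clear. The path corresponding to an edge of weight $n+2$ enters only term nodes. If $x$ is a node $\oplus$, its two paths begin with different edges, and (a) gives the claim.

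If $x$ is a node $\varphi$, the path for its term child begins with the edge to the term child of $h(x)$. So the path for its atom child begins with the other edge. Apply (a) to the first path, and (b) to the second unless it is a single edge.

Finally, let $v(x)=\vartheta_i\alpha$ and $v(h(x))=\vartheta_i\beta$. By (a), $\alpha\leq\beta$. A member of $E_i(\alpha)$ is the value of a node $u$ of level $i$ which is joined to $x$ by edges of weight at least $i$. The same is then true of $h(u)$ and $h(x)$, so $v(u)\leq v(h(u))<\vartheta_i\beta$ by (b). Hence $\vartheta_i\alpha\leq\vartheta_i\beta$.
\qed

\blankline

Let $A_0$ have one element, and let $A_{k+1}$ be the ordered sum of the $O_n(A_k)$ for $n\geq1$.

\begin{cor}
\label{cwo}
If $\T_k$ is wqo, then $A_k$ is well-ordered.
\end{cor}
{\bf Proof.}
We define maps $e_k:A_k\rightarrow\T_k$ such that $e_k(a)\leq e_k(b)$ implies $a\leq b$. The map $e_0$ is trivial. For $\alpha\in O_n(A_k)$, take its tree $T$, label each leaf $a\in A_k$ by $e_k(a)$, and give the other nodes a fixed label. Put $e_{k+1}(\alpha)=(n+3,T^*)$ and apply Lemmas \ref{lcol} and \ref{lval}.
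\qed

\section{Reducing Trees to Graphs}

We build graphs from square grids and additional edges. An additional edge leaves a boundary vertex of a grid to the left, to the right, upward or downward, in a direction which is not yet occupied. At the end, every vertex is split into two adjacent vertices, one keeping the left and upper edges and the other the right and lower edges. The result has maximum degree $3$ and can be drawn in the same surface.

A split $M\times M$ grid is a {\bf wall} of side $M$. It has $M$ disjoint rows, each a path with $2M$ vertices, and $M$ disjoint columns. Every row meets every column.

A {\bf link} of size $c$ from a wall $W$ to a wall $W^*$ joins the right ends of $c$ consecutive rows of $W$, in order, to the left ends of the first $c$ rows of $W^*$. An edge of the link together with the two rows it joins is a {\bf track}.

\begin{dfn}
\label{dgraph}
Let $1\leq k\leq b$ and $t=(n,T)\in\T_k$. Put $C=3^{n+1}b$ and $D=6C^2$. The graph $G^b_k(t)$ has the following parts.
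\begin{enumerate}
\item A wall $W_x$ for each node $x$ of $T$. It has side $5D$, except that the wall of the root, called the {\bf main wall}, has side $10D$.
\item A {\bf tree link} of size $C+w(e)$ from $W_x$ to $W_y$, for each edge $e$ from $x$ to a child $y$.
\item If $k>1$, then $6C$ {\bf marks} for each node $x$. A mark is a copy of $G^C_{k-1}(s)$, where $s$ is the label of $x$. It is attached by a {\bf mark link} of size $k-1$ from $W_x$ to its main wall.
\end{enumerate}
\end{dfn}

Tree links have size at least $C$ and less than $2C$. The main wall will later receive a link of size $k\leq C$. Counting that link, the links at $W_x$ other than mark links have total size less than $6C$. All links at $W_x$ together have total size at most $6C+6C(k-1)\leq D$. We may therefore choose the rows so that {\em all tracks are pairwise disjoint}.

Placing the parts attached to each wall on its right, one below another, gives a plane drawing in which the left ends of the rows of the main wall lie on the outer face.

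Let $\Sigma$ be the projective plane or the torus. The {\bf anchor} is a wall of side $M=2k+4$ with the following additional edges. For the projective plane, join the bottom of column $j$ to the top of column $M+1-j$, for every $j$. For the torus, join the two ends of every column, and the two ends of every row other than the first $k$.

Let $\widehat G_k(t)$ consist of the anchor, $G^k_k(t)$, and a link of size $k$ from the first $k$ rows of the anchor to the main wall. The right ends of these rows lie on one face of the anchor, so $\widehat G_k(t)$ can be drawn in $\Sigma$.

\blankline

Fix a model of $G=\widehat G_k(t)$ as a minor of $G'=\widehat G_k(t')$. This assigns disjoint connected branch sets in $G'$ to the vertices of $G$, with an edge between the branch sets of adjacent vertices. We say that a subgraph of $G$ {\bf lies in} a part of $G'$ if all its branch sets do.

The walls of $G'$ are joined by links in the pattern of a tree. So each link $L$ of $G'$ is an edge cut, with an {\bf outer} side containing the anchor and an {\bf inner} side. Let $B_L$ be the set of vertices of $G$ whose branch set contains the outer end of an edge of $L$. Then $|B_L|\leq|L|$, and every connected subgraph of $G-B_L$ lies in one side of $L$.

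Let $W$ be a wall of $G$ of side greater than $|L|$. It has rows and columns which avoid $B_L$, and their union is connected. We say that $W$ {\bf points}, at $L$, to the side in which they lie. A link of $G$ {\bf crosses} $L$ if its two walls point to different sides.

\begin{lem}
\label{lpoint}
\
\begin{enumerate}
\item The links of $G$ which cross $L$ have total size at most $|L|$.
\item Let $W'$ be a wall of $G'$ whose links have total size at most $d$. If $W$ points toward $W'$ at each of them, then all but at most $d$ rows of $W$ lie in $W'$.
\end{enumerate}
\end{lem}
{\bf Proof.}
Every track of a crossing link meets $B_L$, and tracks are disjoint. For part 2, a row which avoids $B_L$ for all links $L$ at $W'$ lies in $W'$.
\qed

\begin{lem}
\label{lkey}
Let $S$ be a copy of $G^b_j(s)$ in $G$, attached by a link of size $j$ from a wall $W^\circ$ of side greater than $2j$. Let $S'$ be a copy of $G^b_j(s')$ in $G'$, attached by a link $L$ of size $j$. Assume that $W^\circ$ points outward at $L$ and that the main wall of $S$ points inward at $L$. Then $s\leq s'$ in $\T_j$.
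\end{lem}
{\bf Proof.}
We use induction on $j$. Write $s=(n,T)$ and $s'=(n',T')$. Let $C,D,W_x$ and $C',D',W'_z$ be as in Definition \ref{dgraph}. If $n<n'$ we are done, so assume $n'\leq n$. Then $C'\leq C$ and $D'\leq D$.

\blankline

{\bf Claim 1.} Every $W_x$ points inward at $L$, and outward at every mark link of every $W'_z$.

The link from $W^\circ$ crosses $L$ and has size $|L|$. By Lemma \ref{lpoint}, no tree link crosses $L$, which gives the first assertion.

Let $L^*$ be a mark link of some $W'_z$. A row of $W^\circ$ avoiding $B_L\cup B_{L^*}$ lies outside $S'$, so $W^\circ$ points outward at $L^*$. All links on the way from $W^\circ$ to $W_x$ have size at least $j>|L^*|$. So none of them crosses $L^*$.

\blankline

For $x\in T$, orient each edge of $T'$ in the direction in which $W_x$ points at the corresponding tree link. Choose a node $h(x)$ toward which all incident edges are oriented. By Claim 1 and Lemma \ref{lpoint}, all but at most $D$ rows of $W_x$ lie in $W'_{h(x)}$. These rows have at least $40D^2$ vertices, and at least $180D^2$ if $x$ is the root. One of them avoids any given set of fewer than $2C$ vertices. So $W_x$ points toward $W'_{h(x)}$ at every tree link of $T'$.

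\blankline

{\bf Claim 2.} $n=n'$, and $h$ is a gap embedding of the underlying weighted trees.

If $n'<n$, then $D'\leq D/9$. In that case every $W'_z$ has at most $200D'^2<40D^2$ vertices, which is impossible. So $n=n'$.

Now the main wall of $S'$ has $200D^2$ vertices and the other $W'_z$ have $50D^2$. Since $180>50$, $180+40>200$ and $40+40>50$, the map $h$ sends the root to the root and is injective.

For an edge $e=xy$ of $T$, let $P_e$ be the path between $h(x)$ and $h(y)$. The link of $e$ crosses the link of each edge $e'$ of $P_e$. Hence
$$\sum_{e\,:\,e'\in P_e}\bigl(C+w(e)\bigr)\ \leq\ C+w(e')\ <\ 2C.$$
So the paths are edge-disjoint, and $w(e)\leq w(e')$ whenever $e'\in P_e$. The paths corresponding to the edges from the root of $T$ to a node $y$ form a walk from the root of $T'$ with no repeated edge. In a tree, such a walk is a path. So $h(y)$ is a descendant of the image of the parent of $y$.

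\blankline

{\bf Claim 3.} The label of $x$ is at most the label of $z=h(x)$.

This is trivial if $j=1$, so assume $j>1$. Let $B$ be the union of the sets $B_{L'}$ for the links $L'$ at $W'_z$ other than mark links. Then $|B|<6C$. The $6C$ marks of $x$, each taken together with the tracks of its mark link, are disjoint connected subgraphs. Choose one which avoids $B$, and let $K$ be the main wall of that mark.

The chosen subgraph contains a row of $W_x$. So $K$ points toward $W'_z$ at each of the links $L'$. The side of $K$ is at least $90D$, so Lemma \ref{lpoint} shows that $K$ cannot point toward $W'_z$ at all the mark links of $W'_z$ as well. Hence $K$ points inward at one of them, while $W_x$ points outward there by Claim 1. The two marks are copies of $G^C_{j-1}$ of the labels of $x$ and $z$, and the induction hypothesis applies.
\qed

\begin{thm}
\label{tgraph}
If $\widehat G_k(t)$ is a minor of $\widehat G_k(t')$, then $t\leq t'$.
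\end{thm}
{\bf Proof.}
Let $L$ be the link leaving the anchor of $G'$. We check the hypotheses of Lemma \ref{lkey}, with $W^\circ$ the anchor of $G$.

The anchor has a connected nonplanar subgraph which contains a row and avoids $B_L$. For the projective plane, choose three rows and two columns $j$ and $M+1-j$ which avoid $B_L$. With the two additional edges joining these columns, they have $K_{3,3}$ as a minor. For the torus, choose three closed rows and three closed columns which avoid $B_L$. They have the nonplanar graph $C_3\times C_3$ as a minor. The inner side of $L$ is planar, so the anchor points outward.

If the main wall of $G^k_k(t)$ also pointed outward, all but $k$ of its rows would lie in the anchor of $G'$. That anchor has too few vertices.
\qed

\begin{cor}
\label{csurf}
If $\Sigma$ is not the sphere, $GM_3(\Sigma)$ implies that every $\T_k$ is wqo.
\end{cor}
{\bf Proof.}
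$\Sigma$ has the torus or the projective plane as a connected summand. So one of the two versions of $\widehat G_k(t)$ can be drawn in $\Sigma$ for all $t$.
\qed

\section{From WO to Reflection}
\label{srefl}

We write $WO(A)$ for the statement that $A$ is well-ordered.

\begin{thm}{\bf (ATR$_0$)}
\label{trefl}
Let $A$ be a primitive recursive linear ordering. If $O_n(A)$ is well-ordered for every $n$, then $RFN(\CA+WO(A))$ holds.
\end{thm}

Assume that $\CA+WO(A)$ proves $\forall X\,\phi(X)$, with $\phi$ arithmetical, and fix a set $Z$. We must show $\phi(Z)$.

Let ${\bf ID}_n$ be arithmetic with predicates $Z,I_1,\ldots,I_n$. The predicate $I_i$ comes with a formula $\Op_i(P,x)$ which is positive in $P$ and may mention $Z,I_1,\ldots,I_{i-1}$. Its axioms are
$$Cl_i:\quad\forall x\,(\Op_i(I_i,x)\rightarrow I_i(x))$$
and the scheme saying that $I_i$ is contained in every definable class closed under $\Op_i$. Choose $\Op_i$ so that $I_i$ collects the well-founded parts of the trees primitive recursive in the earlier predicates.

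In any model of all the ${\bf ID}_n$, the definable sets form a model of $\CA$; this is Feferman's reduction [\ref{rfe}]. If transfinite induction along $A$ holds for all formulas, they also satisfy $WO(A)$. By completeness, there is $n\geq1$ such that $\phi(Z)$ is provable in ${\bf ID}_n$ with transfinite induction along $A$. We work with $O_n(A)$ and write $\top$ for $\Omega_{n+1}$.

Add predicates $I_i^\xi$ for atoms $\xi$ of level $i$, and identify $I_i$ with $I_i^{\Omega_{i+1}}$. Sentences are in negation normal form, and closed terms are identified with their values. Each sentence $F$ is read as a conjunction or a disjunction of sentences $F_\iota$. A true arithmetical literal, possibly involving $Z$, is the empty conjunction. Connectives and quantifiers are read as usual, and $I_i^\xi(m)$ is the disjunction of the $\Op_i(I_i^\eta,m)$ over the atoms $\eta<\xi$ of level $i$. Negations are dual.

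The {\bf rank} of $F$ is the pair $(\xi,d)$, where $\xi$ is the largest superscript in $F$ (or $\Omega_1$ if there is none) and $d$ is the logical depth of $F$. Ranks are ordered lexicographically. Each $F_\iota$ has smaller rank than $F$.

For an atom or term $t$, let $|t|_j$ be the maximum of $E_j(t)\cup\{\Omega_j\}$. For a finite set $K$ of atoms, let $|K|_j$ be the maximum of $\Omega_j$ and the $|x|_j$ with $x\in K$. Say that $t$ is {\bf $(i,K)$-controlled} if $|t|_j\leq|K|_j$ for $1\leq j\leq i$. A sentence is controlled if its superscripts are. Numbers are always controlled, and adding one to $K$ has no effect.

\begin{dfn}
For a finite set $\Gamma$ of sentences, $i,K\vdash^\alpha_\rho\Gamma$ holds if $\alpha$ is $(i,K)$-controlled and one of the following applies.
\begin{itemize}
\item[$(\wedge)$] $\Gamma$ contains a conjunction $F$, and for every index $\iota$ there is $\alpha_\iota<\alpha$ with $i,K\cup\{\iota\}\vdash^{\alpha_\iota}_\rho\Gamma,F_\iota$.
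\item[$(\vee)$] $\Gamma$ contains a disjunction $F$, and $i,K\vdash^{\alpha_0}_\rho\Gamma,F_\iota$ for some $\alpha_0<\alpha$ and some controlled index $\iota$.
\item[{\rm (cut)}] For some controlled $F$ of rank below $\rho$, both $\Gamma,F$ and $\Gamma,\neg F$ are derivable under $i,K$ with cut rank $\rho$ and heights below $\alpha$.
\end{itemize}
The subscript $0$ means that there are no cuts.
\end{dfn}

This relation exists by arithmetical transfinite recursion. Derivability persists if we enlarge $\Gamma$ or $\rho$, replace $K$ by a set whose values $|K|_j$ for $j\leq i$ are no smaller, or replace $\alpha$ by a larger controlled term. Conjunctions can be inverted: from $\Gamma,F$ under $K$ we get $\Gamma,F_\iota$ under $K\cup\{\iota\}$, with the same height and cut rank. These facts follow by induction on the height.

\begin{lem}
\label{lcut}
If $\xi$ is $(i,K)$-controlled and $i,K\vdash^\alpha_{(\xi,d)}\Gamma$, then $i,K\vdash^\beta_0\Gamma$ for some $\beta$.
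\end{lem}
{\bf Proof.}
We suppress $i$, and $K$ where it does not change.

(a) Let $F$ be a controlled disjunction of rank at most $\rho$. From $\vdash^\alpha_\rho\Gamma,\neg F$ and $\vdash^\beta_\rho\Gamma,F$ we get $\vdash^{\alpha\oplus\beta}_\rho\Gamma$, by induction on $\beta$. Only one case needs comment, namely an inference of $F$ from $F_\iota$. There $\iota$ is controlled, so inversion gives $\vdash^\alpha_\rho\Gamma,\neg F_\iota$ under the same $K$. We then cut the controlled sentence $F_\iota$.

(b) If $\xi$ is controlled, $\vdash^\alpha_{(\xi,d+1)}\Gamma$ implies $\vdash^{\varphi_\xi\alpha}_{(\xi,d)}\Gamma$. This follows from (a) by induction on $\alpha$.

(c) If $\xi$ is controlled, $\vdash^\alpha_{(\xi,0)}\Gamma$ implies $\vdash^{\varphi_\xi\alpha}_0\Gamma$. Use induction on $\xi$ with a side induction on $\alpha$. Consider a cut of rank $(\eta,d)$. Then $\eta<\xi$ and $\eta$ is controlled. The side induction hypothesis and (a) give a derivation of $\Gamma$ with cut rank $(\eta,d)$ and height $\varphi_\xi\alpha_0\oplus\varphi_\xi\alpha_1<\varphi_\xi\alpha$. Apply (b) $d$ times and then the main induction hypothesis. Each step applies $\varphi_\eta$ to the height, which therefore stays below $\varphi_\xi\alpha$.

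The lemma follows from (b) and (c).
\qed

\begin{lem}
\label{lemb}
$n,\emptyset\vdash^\alpha_0\neg Cl_1,\ldots,\neg Cl_n,\phi(Z)$ for some $\alpha$.
\end{lem}
{\bf Proof.}
Write $\beta\cdot c$ for the sum of $c$ copies of $\beta$, and $\tau$ for $\varphi_\top0$. By induction on rank, a controlled sentence $F$ of rank $(\xi,d)$ has a cut-free derivation of $\neg F,F$ with height $(\varphi_\xi0)\cdot(2d+2)$.

Consider an instance of induction on $\omega$, of induction along $A$, or of the scheme for $I_i$. It is derived in the usual way by induction on a number $m$, an element $a\in A$ or a stage $\eta$. The heights are $\tau\cdot c\oplus\sigma\cdot c$, where $c$ depends only on the formula and $\sigma$ is $(\varphi_{\Omega_1}0)\cdot(m+1)$, $\varphi_a0$ or $\varphi_\eta0$ respectively. The first two kinds of height are always controlled. The third is used under $K=\{\eta\}$. So the universal closure of each instance has a derivation under $\emptyset$ whose height is a finite multiple of $\tau$.

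Translate the finite proof of $\phi(Z)$, keeping the axioms $Cl_i$ as hypotheses and cutting the other axioms. This gives a derivation with cut rank $(\top,d)$ for some $d$. Apply Lemma \ref{lcut}.
\qed

\blankline

Fix $1\leq i\leq n$ and put
$$\theta(\alpha,K)=\vartheta_i(\varphi_\top\alpha\oplus\varphi_\gamma0),\qquad\mbox{where }\gamma=|K|_i.$$
Then $|K|_i<\theta(\alpha,K)$. If $\alpha$ is $(i,K)$-controlled, then $\theta(\alpha,K)$ is $(i-1,K)$-controlled, since $|\gamma|_j\leq|K|_j$ for $j<i$. By the definition of the ordering,
$$\alpha'<\alpha\ \mbox{ and }\ |\alpha'|_i\leq|K'|_i<\theta(\alpha,K)\quad\Longrightarrow\quad\theta(\alpha',K')<\theta(\alpha,K).\eqno(*)$$

\begin{lem}
\label{lcollapse}
Let $\Gamma$ consist of $(i,K)$-controlled sentences which mention no $I_j^\xi$ with $j>i$, and in which $I_i$ occurs only positively. Assume $i,K\vdash^\alpha_0\neg Cl_i,\Gamma$, and put $\theta=\theta(\alpha,K)$. Then
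$$i-1,K\vdash^{\varphi_\theta0}_{(\theta,0)}\Gamma'$$
whenever $\Gamma'$ contains, for each member of $\Gamma$, a variant in which every occurrence of $I_i$ is replaced by some $I_i^\delta$ with $\delta\geq\theta$ of level $i$.
\end{lem}
{\bf Proof.}
Use induction on $\alpha$. Suppose first that the last inference introduces a member of $\Gamma$. An index of level $i$ is at most $|K|_i$. In the case $(\vee)$ this holds because the index is controlled. In the case $(\wedge)$ it holds because the index lies below a superscript of level $i$ occurring in $\Gamma$. So $(*)$ applies to every premise. Use the induction hypothesis and repeat the inference for the variant. An index of level $i$ is below $\theta$, so it remains an index for $I_i^\delta(m)$.

Otherwise, for some $m$ and $\alpha_0<\alpha$, the premise is
$$\neg Cl_i,\ \Gamma,\ \Op_i(I_i,m)\wedge\neg I_i(m).$$
Put $\eta=\theta(\alpha_0,K)$. Inversion gives
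$$i,K\vdash^{\alpha_0}_0\neg Cl_i,\Gamma,\Op_i(I_i,m)\quad\mbox{and}\quad i,K\cup\{\eta\}\vdash^{\alpha_0}_0\neg Cl_i,\Gamma,\neg\Op_i(I_i^\eta,m).$$
By $(*)$, both $\eta$ and $\theta(\alpha_0,K\cup\{\eta\})$ are below $\theta$. The induction hypothesis yields $\Gamma',\Op_i(I_i^\eta,m)$ and $\Gamma',\neg\Op_i(I_i^\eta,m)$. As $\eta$ is $(i-1,K)$-controlled, both derivations can be taken under $i-1,K$, and a cut finishes the proof.
\qed

\blankline

\noindent{\bf Proof of Theorem \ref{trefl}.}
Start from Lemma \ref{lemb}. For $i=n,\ldots,1$, remove $\neg Cl_i$ by Lemma \ref{lcollapse} and remove the new cuts by Lemma \ref{lcut}. We obtain a cut-free derivation of $\phi(Z)$. It contains only arithmetical sentences, so $\phi(Z)$ is true by induction on the height.
\qed

\section{Rooted Planar Graphs}
\label{sroots}

We quote three results. The first is due to Thomas [\ref{rth}]; see [\ref{rbd}] for this form.

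\begin{itemize}
\item[(L)] Every graph has a {\bf lean} tree-decomposition $(V_t)$. This means that for all nodes $t,t'$ and all sets $X\subseteq V_t$ and $X'\subseteq V_{t'}$ of the same size $p$, either there are $p$ disjoint paths from $X$ to $X'$, or some edge $uu'$ on the path from $t$ to $t'$ has $|V_u\cap V_{u'}|<p$.
\end{itemize}

The second is the rooted grid theorem of Marx, Seymour and Wollan [\ref{rmsw}]. For $k=0$ it is the ordinary grid theorem.

\begin{itemize}
\item[(G)] For all $k\leq g$ there is $\theta\geq k$ with the following property. Let $Z$ be a set of $k$ vertices of a graph $G$. Suppose that $G$ has a tangle of order $\theta$ in which no separation of order less than $k$ has $Z$ in its small side. Then $G$ has a model of the $g\times g$ grid in which the branch sets of the first $k$ vertices of the first column each contain a vertex of $Z$.
\end{itemize}

The third is Friedman's theorem, as proved in [\ref{rsi85}].

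\begin{itemize}
\item[(F)] For each $N$, uniformly in $N$, the following is provable in $\CA$. Let $Q$ be wqo. Consider finite rooted trees whose nodes carry numbers at most $N$, except that leaves may carry elements of $Q$ instead. These trees are wqo under inf preserving embeddings $h$ which preserve numbers, do not decrease elements of $Q$, and satisfy the gap condition: if a child $y$ of $x$ carries a number $p$, all nodes strictly between $h(x)$ and $h(y)$ carry numbers at least $p$.
\end{itemize}

A graph with $k$ roots belongs to $\D_k$ iff it is planar after a new vertex is joined to all the roots. Let $G\in\D_k$ have root set $Z$. Let $G^+$ be obtained by making $Z$ a clique. Take a lean decomposition of $G^+$, and root it at a node whose bag contains $Z$.

Put $S_t=Z$ at the root, and let $S_t$ be the intersection of $V_t$ with the bag of its parent elsewhere. Assign each edge of $G$ to one node whose bag contains its ends. Let $G_t$ consist of the bags and edges at $t$ and its descendants, with root set $S_t$.

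The {\bf trunk} consists of the nodes $t$ such that $|S_u|\geq k$ for all $u$ on the path from the root to $t$, including $t$. The {\bf frontier} consists of the other nodes whose parent is in the trunk. Let $\D_{k,w}$ be the class of $G\in\D_k$ which have such a decomposition with $|V_t|\leq w$ throughout the trunk.

\begin{lem}
\label{labs}
For every $H\in\D_k$ there is $w$ with the following property. If $G\in\D_k\setminus\D_{k,w}$ can be drawn in a disc with its roots in the same cyclic order as in a given drawing of $H$, then $H$ is a rooted minor of $G$.
\end{lem}
{\bf Proof.}
Approximate the drawing of $H$ in a fine grid. This gives $g\geq k$ such that $H$ is a rooted minor of the $g\times g$ grid whenever the first $k$ vertices of the first column are taken as roots in the given cyclic order, with any starting point and in either direction. Take $\theta$ from (G) and put $w=3(\theta+k)$.

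Some node $t$ of the trunk has $|V_t|>w$. Consider a separation of $G$ of order less than $\theta$. If both sides contained $\theta+k$ vertices of $V_t$, leanness would give $\theta+k$ disjoint paths between them in $G^+$. At least $\theta$ of these avoid $Z$ and so lie in $G$, which is impossible. Hence one side contains fewer than $\theta+k$ vertices of $V_t$. Calling that side small defines a tangle of order $\theta$.

Given a small side, choose $k$ vertices of $V_t$ outside it. As $t$ is in the trunk, they are joined to $Z$ by $k$ disjoint paths. Each path contains just one vertex of $Z$ and so lies in $G$. Thus a small side containing $Z$ belongs to a separation of order at least $k$, and (G) applies.

The resulting rooted grid is a rooted minor of $G$, so it can be drawn in the disc with the same order of roots. For $k\geq3$, it has a cycle passing through its roots in the order of the column. That order is therefore their order around the disc, up to direction and starting point. By the choice of $g$, $H$ is a rooted minor of $G$.
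\qed

\begin{lem}
\label{lbdd}
For all $k$ and $w$, uniformly in both, $\CA$ proves that if $\D_p$ is wqo for all $p<k$, then $\D_{k,w}$ is wqo.
\end{lem}
{\bf Proof.}
Let $t$ be in the frontier and $p=|S_t|<k$. Leanness gives $p$ disjoint paths from $S_t$ to $Z$, which we take to meet $Z$ only in their ends. They lie in $G$ and meet $G_t$ only in $S_t$. Contracting them into a new vertex adjacent to $Z$ shows that $G_t\in\D_p$.

Next, number the sets $S_t$ from the root downward, starting with the given numbering of $Z$. Call an ancestor $t$ of $t'$ {\bf tied} to $t'$ if $|S_t|=|S_{t'}|$ and $|S_u|\geq|S_t|$ for all $u$ between them. In that case there are $|S_t|$ disjoint paths from $S_t$ to $S_{t'}$. Each meets both sets just once, so it lies in $G_t$ and meets $G_{t'}$ only in its end. If $t'$ has a tied ancestor, transport the numbering from the nearest one along such paths. Otherwise number $S_{t'}$ arbitrarily. By transitivity,
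$$G_{t'}\mbox{ is a rooted minor of }G_t\mbox{ whenever $t$ is tied to $t'$.}\eqno(**)$$

Number each bag of the trunk, beginning with $S_t$ in its order. Form a tree with the following nodes.
\begin{itemize}
\item Each $t$ in the trunk or frontier has a node $a_t$ carrying the number $|S_t|\leq w$.
\item For $t$ in the frontier, $a_t$ has a single child, a leaf carrying $G_t$. These leaves take their labels in the disjoint union $Q$ of the $\D_p$ with $p<k$.
\item For $t$ in the trunk, $a_t$ has a single child $b_t$. It records $|V_t|$ and the edges assigned to $t$, in terms of the numbering.
\item For each child $u$ of such a $t$, the node $b_t$ has a child $c_u$ whose only child is $a_u$. It records the sequence of positions of $S_u$ in $V_t$.
\end{itemize}
There are finitely many possible records. Represent them by distinct numbers greater than $w$.

By (F), any infinite sequence in $\D_{k,w}$ has an earlier term $G$ and a later term $G'$ whose trees admit an embedding $h$. We show by induction from the leaves that $h(a_t)=a_{t'}$ implies that $G_t$ is a rooted minor of $G'_{t'}$. If $t$ is in the frontier, so is $t'$, and the leaf labels give the claim.

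Let $t$ be in the trunk. The gap condition forces $h(b_t)=b_{t'}$. It also forces $h(c_u)=c_{u'}$ for distinct children $u'$ of $t'$, as $u$ ranges over the children of $t$. Write $h(a_u)=a_{u''}$. By the gap condition again, $u'$ is equal or tied to $u''$. So $G_u$ is a rooted minor of $G'_{u'}$, by the induction hypothesis and $(**)$. The records agree, so these models and the isomorphism between the two bags combine to a rooted model of $G_t$ in $G'_{t'}$.

Finally, let $t$ be the root. Then $t'$ is in the trunk and $|S_{t'}|=k$, so the root for $G'$ is equal or tied to $t'$. By $(**)$, $G$ is a rooted minor of $G'$.
\qed

\begin{thm}
\label{tupper}
For every $k$, uniformly in $k$, $\U_{k+1}$ proves that $\D_k$ is wqo.
\end{thm}
{\bf Proof.}
The theories $\U_k$ increase with $k$. By induction, $\U_k$ proves that $\D_p$ is wqo for all $p<k$. By Lemma \ref{lbdd}, it proves for each $w$ that $\D_{k,w}$ is wqo. These are $\Pi^1_1$ sentences and their proofs are primitive recursive in $w$. So $\U_{k+1}$ proves that $\D_{k,w}$ is wqo for all $w$.

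Argue in $\U_{k+1}$, and suppose that $\D_k$ has a bad sequence. Passing to a subsequence, we may assume that the cyclic order of the roots is constant. By Lemma \ref{labs}, all terms after the first lie in one class $\D_{k,w}$. This is a contradiction.
\qed

\section{Applications: Strength and Independence}

\begin{thm}{\bf (ATR$_0$)}
\label{tmain}
Let $\mathbb P$ be the projective plane. The following are equivalent.
\begin{enumerate}
\item $GM(\mathbb P)$.
\item $GM_3(\mathbb P)$.
\item $\T_k$ is wqo for every $k$.
\item $A_k$ is well-ordered for every $k$.
\item $RFN(\U_k)$ holds for every $k$.
\item $\D_k$ is wqo for every $k$.
\end{enumerate}
They follow from $GM_3(\Sigma)$ for every closed surface $\Sigma$ other than the sphere.
\end{thm}
{\bf Proof.}
Clearly 1 implies 2. Corollary \ref{csurf} shows that 2 implies 3 and also gives the last sentence. Corollary \ref{cwo} shows that 3 implies 4.

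To pass from 4 to 5, we show that $\U_k$ is contained in $\CA+WO(A_k)$. This is trivial for $k=0$. If it holds for $k$, then Theorem \ref{trefl} gives a proof in $\ATR$ of
$$WO(A_{k+1})\rightarrow RFN(\U_k).$$
Since $\CA$ contains $\ATR$, the inclusion holds for $k+1$. The proofs are obtained primitive recursively from $k$, so $\ATR$ proves the inclusion for all $k$. Now 5 follows from 4 by Theorem \ref{trefl}.

Theorem \ref{tupper} shows that 5 implies 6.

Finally, assume 6 and let $G_0,G_1,\ldots$ be graphs drawn in $\mathbb P$. By Robertson and Seymour [\ref{rgm7}], there is $r$ such that $G_0$ is a minor of every graph drawn in $\mathbb P$ which meets each noncontractible closed curve in at least $r$ points. So we may assume that each later $G_i$ meets some noncontractible simple closed curve in fewer than $r$ points, all of them vertices. Passing to a subsequence, we may assume that the number $p$ of these points is constant.

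Cutting along the curve gives a member $G_i^*$ of $\D_{2p}$. The graph $G_i$ is recovered from it by identifying root $j$ with root $p+j$ for $1\leq j\leq p$. By 6, there are $i<i'$ such that $G_i^*$ is a rooted minor of $G_{i'}^*$. Making the identifications shows that $G_i$ is a minor of $G_{i'}$.
\qed

\blankline

This proves the Main Theorem.

\begin{cor}
\label{cind}
Let $\Sigma$ be a closed surface other than the sphere. Then $GM_3(\Sigma)$, and hence $GM(\Sigma)$, is provable in none of the theories $\U_k$. In particular, it does not follow from $\CA$ together with the Double Kruskal Theorem and the graph minor theorem for planar graphs.
\end{cor}
{\bf Proof.}
The theory $\U_k$ is sound and contains $\ATR$. If it proved $GM_3(\Sigma)$, it would prove $RFN(\U_k)$ by Theorem \ref{tmain}, contrary to G\"odel's second incompleteness theorem. The theory $\U_1$ proves the Double Kruskal Theorem by [\ref{rca}]. It proves the planar graph minor theorem by the case $k=0$ of Theorem \ref{tupper}.
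\qed

\blankline

We expect that $GM(\Sigma)$ is equivalent to the statements of Theorem \ref{tmain} for every $\Sigma$ other than the sphere. A proof would need the analogue of Section \ref{sroots} for surfaces with several boundary components.

\begin{center}
REFERENCES
\end{center}

\begin{enumerate}
\item\label{rbd}
P. Bellenbaum and R. Diestel, {\it Two short proofs concerning tree-decompositions,} Combinatorics, Probability and Computing 11 (2002), pp. 541-547.
\item\label{rbu}
W. Buchholz, {\it A simplified version of local predicativity,} {\bf Proof Theory,} Cambridge University Press, 1992, pp. 115-147.
\item\label{rca}
T. Carlson, {\it Analysis of a Double Kruskal Theorem,} arXiv:1603.01900 (2016).
\item\label{rfe}
S. Feferman, {\it Formal theories for transfinite iterations of generalized inductive definitions and some subsystems of analysis,} {\bf Intuitionism and Proof Theory,} North-Holland, 1970, pp. 303-326.
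\item\label{rfr}
A. Freund, {\it Computable aspects of the Bachmann-Howard principle,} Journal of Mathematical Logic 20 (2020), 2050006.
\item\label{rfrs}
H. Friedman, N. Robertson and P. Seymour, {\it The metamathematics of the graph minor theorem,} Contemporary Mathematics 65 (1987), pp. 229-261.
\item\label{rkr}
M. Krombholz and M. Rathjen, {\it Upper bounds on the graph minor theorem,} {\bf Well-Quasi Orders in Computation, Logic, Language and Reasoning,} Springer, 2020, pp. 145-159.
\item\label{rmsw}
D. Marx, P. Seymour and P. Wollan, {\it Rooted grid minors,} Journal of Combinatorial Theory B 122 (2017), pp. 428-437.
\item\label{rrw}
M. Rathjen and A. Weiermann, {\it Proof-theoretic investigations on Kruskal's theorem,} Annals of Pure and Applied Logic 60 (1993), pp. 49-88.
\item\label{rgm4}
N. Robertson and P. Seymour, {\it Graph minors IV: Tree-width and well-quasi-ordering,} Journal of Combinatorial Theory B 48 (1990), pp. 227-254.
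\item\label{rgm7}
N. Robertson and P. Seymour, {\it Graph minors VII: Disjoint paths on a surface,} Journal of Combinatorial Theory B 45 (1988), pp. 212-254.
\item\label{rgm8}
N. Robertson and P. Seymour, {\it Graph minors VIII: A Kuratowski theorem for general surfaces,} Journal of Combinatorial Theory B 48 (1990), pp. 255-288.
\item\label{rsi85}
S. G. Simpson, {\it Nonprovability of certain combinatorial properties of finite trees,} {\bf Harvey Friedman's Research on the Foundations of Mathematics,} North-Holland, 1985, pp. 87-117.
\item\label{rsi09}
S. G. Simpson, {\bf Subsystems of Second Order Arithmetic,} second edition, Cambridge University Press, 2009.
\item\label{rth}
R. Thomas, {\it A Menger-like property of tree-width: the finite case,} Journal of Combinatorial Theory B 48 (1990), pp. 67-76.
\end{enumerate}

\end{document}
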